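\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{On the resonance law for the radiation from a charge on a helical orbit in a cylindrical hole in a dielectric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The angle-integrated number of quanta emitted on a given harmonic is evaluated for a charge in helical motion inside a cylindrical hole in a dielectric. For a wide hole we obtain a closed formula in terms of the polylogarithm $\Li_{1/2}$ of a Fresnel coefficient. Its relative error tends to zero uniformly in the permittivity $\varepsilon$, from any $\varepsilon_0>1$ up to the conducting limit, the resonance peaks included. The formula gives the shape, height and location of the peaks, and shows that they move with $\varepsilon$ by up to one eighth of their spacing. For a hole of arbitrary fixed radius we derive the transition to the ideal waveguide, uniformly across the cutoffs. It is shown that in a wide hole two harmonics $m<m'$ can be amplified together by a fixed factor if and only if $4\gcd(m,m')$ divides $m'-m$. Even then the smaller of the two gains stays bounded for all $\varepsilon$, although each gain separately can be made arbitrarily large.
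\end{abstract}

\bigskip

PACS number(s): 41.60.Ap, 41.60.Bq

\section{Introduction}

Helical motion of electrons is the basis of helical undulators and of cyclotron sources. In practice the orbit is surrounded by a wall, which returns a part of the field to the particle and changes the radiated power. It is natural to ask how much can be gained by choosing the radius and the material of the wall.

The fields for a helix inside a dielectric cylinder were found in \cite{Saha05}, and those for a perfectly conducting waveguide in \cite{Kota07}. In the waveguide the intensity diverges at the cutoffs of the TE modes. Arzumanyan, Grigoryan, Khachatryan, Kotanjyan and Saharian \cite{Arzu07} studied an empty hole in a dielectric numerically. They found peaks in the number of quanta $N_m$ as a function of the hole radius, located near the TE cutoffs and almost independent of $\varepsilon$ in position. They also observed that a resonance on the harmonic $m$ is accompanied by resonances on the harmonics $m(4l+1)$, and supported these observations by a ray argument.

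Later work gives the fields for resistive and multilayer walls, with numerical spectra in which the singularity is removed \cite{Ivan}, and the Green function for layered cylinders \cite{Saha26}. The approach of the power in an ideal waveguide to its free-space value is discussed in \cite{Buzi24}. The closest analytic result known to us is that of Ellingsen, Buhmann and Scheel \cite{Elli10} for an atom at rest in a well-conducting cylinder. Keeping a single pole of the Green function, they obtained an inverse square root line shape and the shift of the optimal radius. This approximation describes the vicinity of one resonance for $|\varepsilon|\gg1$.

In the present paper we derive a formula for $N_m$ in a wide hole, Eq.~(\ref{main}), which holds on and off resonance, for moderate and large permittivities alike, with a uniform error bound. Section \ref{sec:exact} contains an exact representation of $N_m$ and the estimates needed later, and the formula is proved in section \ref{sec:wide}. In section \ref{sec:guide} we extend the line shape of \cite{Elli10} to a relativistic drifting charge in a hole of any radius and bound the remainder. In section \ref{sec:harm} the rule $m(4l+1)$ is replaced by a complete selection rule and a bound on the common gain. As in \cite{Arzu07}, absorption and dispersion are neglected. The harmonic numbers are fixed in all limits.

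\section{Number of quanta radiated into the medium}
\label{sec:exact}

Let a charge $q$ move along the helix $\rho=\rho_0$, $\phi=\omega_0t$, $z=v_\parallel t$, with $v_\perp=\omega_0\rho_0>0$, in an empty hole of radius $\rho_1>\rho_0$. The medium is nonmagnetic and has a constant permittivity $\varepsilon\ge\varepsilon_0>1$. For a harmonic $m\geq1$ we put
\begin{equation}
\beta=\frac{v_\parallel}{c},\quad \gamma=\frac1{\sqrt{1-\beta^2}},\quad u=\frac{\gamma v_\perp}{c}<1,\quad X=mu\frac{\rho_1}{\rho_0}.
\end{equation}
Here $uc$ is the orbital velocity in the drifting frame. In the derivations we set $c=\rho_1=1$. The positive constants $C$, $c_1$ and those implied by $O(\cdot)$ may depend on $m,u,\beta,\varepsilon_0$, but not on $\varepsilon$ or $X$. Standard properties of $J_m$, $I_m$ and $H_m\equiv H_m^{(1)}$ are taken from \cite{DLMF}.

The charge density is $\sum_m\int dk\,\varrho\,e^{i(m\phi+kz-\omega t)}$, where $\varrho=q\delta(\rho-\rho_0)/(4\pi^2\rho)$ and $\omega=m\omega_0+\beta k$. We introduce a real variable $\mu$ by
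\begin{equation}
\omega=\gamma X(1+\beta\mu),\quad k=\gamma X(\mu+\beta),
\end{equation}
and write $s=\sqrt{1-\mu^2}$, $\nu=k/\omega$. The transverse wave numbers in the hole and in the medium are $x=Xs$ and $y=\sqrt{\varepsilon\omega^2-k^2}$. Radiation corresponds to $y>0$ and propagates at the angle $\vartheta$ to the axis, where $\cos\vartheta=\nu/\sqrt\varepsilon$. Define
\begin{gather}
f=\frac{J_m'(x)}{xJ_m(x)},\qquad g=\frac{H_m'(y)}{yH_m(y)},\qquad h=-\frac{m\nu}{x^2},\\
a_1=\frac{\mu}{s}J_m(mus),\qquad a_2=-uJ_m'(mus),\qquad V_i=\frac{a_i}{xJ_m(x)}.
\end{gather}
The quantities $f,h,V_i$ are real for imaginary $x$ as well.

In the hole the Fourier components of the fields obey
\[
(\nabla_\perp^2+x^2)E_z=4\pi i(k-\beta\omega)\varrho,\qquad
(\nabla_\perp^2+x^2)H_z=-4\pi v_\perp\rho^{-1}\partial_\rho(\rho\varrho).
\]
Multiplying by $\rho J_m(x\rho)$ and integrating, we find on the inner side of the wall
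\[
\partial_\rho E_z=x^2\Big(fE_z+\frac{iq}{\pi\gamma}V_1\Big),\qquad
\partial_\rho H_z=x^2\Big(fH_z-\frac{q}{\pi\gamma}V_2\Big).
\]
On the outer side, for $\omega>0$, both logarithmic derivatives equal $y^2g$, and
\[
y^2E_\phi=-mkE_z-i\omega\partial_\rho H_z,\qquad y^2H_\phi=-mkH_z+i\varepsilon\omega\partial_\rho E_z .
\]
The last two relations hold on the inner side with $y\to x$, $\varepsilon\to1$. Write the wall values as $(E_z,H_z)=(q/\pi\gamma)(-iU_1,U_2)$. The continuity of $H_\phi$ and $E_\phi$ gives
\begin{equation}
(P-Q)U=V,\qquad P=\begin{pmatrix}f&h\\h&f\end{pmatrix},\qquad
Q=\begin{pmatrix}\varepsilon g&-m\nu/y^2\\-m\nu/y^2&g\end{pmatrix}.
\end{equation}
The power carried through the wall by the components $\pm m$ is
\[
2\pi\int dk\,\re(E_\phi H_z^*-E_zH_\phi^*)=2\pi\int dk\,|\omega|\im g\,(\varepsilon|E_z|^2+|H_z|^2).
\]
This includes the anomalous Doppler range $\omega<0$, where the outgoing solution is obtained by conjugating $g$ and $U$. We divide the integrand by $\hbar|\omega|$ and multiply by $2\pi/\omega_0$. The number of quanta per revolution is then
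\begin{equation}
N_m=\frac{2\pi mq^2}{\hbar c}\int_{y>0}n\,d\mu,\qquad n=S(Q)\equiv\frac2\pi\im V^T(P-Q)^{-1}V. \label{exact}
\end{equation}
For $\varepsilon=1$ the Wronskian relation gives $n=a_1^2+a_2^2$, and we recover Schott's formula \cite{LL}:
\begin{equation}
N_m^{\rm vac}=\frac{2\pi mq^2}{\hbar c}\,W_m,\qquad W_m=\int_{-1}^1(a_1^2+a_2^2)\,d\mu .
\end{equation}

For large $\varepsilon$ the function $n$ has arbitrarily sharp peaks, so we need approximations with a controlled \emph{relative} error. Let $D$ be a positive diagonal matrix, and let $Q=iD+D^{1/2}ED^{1/2}$ with $E=E^T$ and $\im Q\ge c_1D$. Then for every real symmetric $P$ and real $V$
\begin{equation}
|S(Q)-S(iD)|\le\left[(1+\|E\|)(1+\|E\|/c_1)^2-1\right]S(iD). \label{comp}
\end{equation}
Indeed, by rescaling we may take $D=1$. With $U_0=(P-i)^{-1}V$ one has $U-U_0=(P-Q)^{-1}EU_0$ and $\|(P-Q)^{-1}\|\le1/c_1$. Since $\frac\pi2S(Q)=U^\dagger(1+\im E)U$ and $\frac\pi2S(iD)=|U_0|^2$, inequality (\ref{comp}) follows. A real symmetric change of $P$ may be included in $E$.

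We take $D=\diag(\varepsilon,1)/y$. For $y\ge y_0$, with any fixed $y_0>0$, one has $yg=i+O(1/y)$ and $y\im g\ge c_1$. As $\nu^2<\varepsilon$, this gives $\|E\|\le C/y$, and hence
\begin{equation}
n=S(iD)\,[1+O(1/y)]. \label{nD}
\end{equation}
Explicitly,
\[
S(iD)=\frac{2}{\pi y}\,\frac{\varepsilon(fV_1-hV_2)^2+(fV_2-hV_1)^2+(\varepsilon V_1^2+\varepsilon^2V_2^2)/y^2}{(f^2-h^2-\varepsilon/y^2)^2+(\varepsilon+1)^2f^2/y^2}.
\]
Dropping the first term of the denominator and using $y^2\le\varepsilon\omega^2$, we obtain for $y\geq y_0$
\begin{equation}
n\le\frac{C}{yf^2}\left[\omega^2(fV_1-hV_2)^2+\omega^2(fV_2-hV_1)^2+|V|^2\right]. \label{bound}
\end{equation}

Consider now the waves which are evanescent in the hole, $x=i\xi$ with $\xi\ge\xi_0$, where $\xi_0>0$ is fixed. Here $|f|\ge m/\xi^2$ and $|\omega|\le|k|$, so that (\ref{bound}) gives
\begin{equation}
n\le C|V|^2(k^2+\xi^4)/y. \label{evan}
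\end{equation}
This bound holds for small $y$ too. To see this, use the recurrence relations to write
\[
P-Q=\Lambda ee^T-\diag(d_1,d_2),\qquad e=(\nu,1)^T,\qquad \Lambda=m(y^{-2}+\xi^{-2}),
\]
where $d_1=\alpha+\varepsilon b$, $d_2=\alpha+b$, and
\[
\alpha=\frac{I_{m-1}(\xi)}{\xi I_m(\xi)}\ge\frac{2m}{\xi^2},\qquad b=\frac{H_{m-1}(y)}{yH_m(y)} .
\]
For small $y$ the number $b$ lies in the first quadrant and is $O(|\ln y|)$, while $\alpha\le C$. The sum $Z=\sum e_i^2/d_i$ therefore satisfies $\sqrt2|Z|\ge\sum e_i^2/|d_i|\ge1/|d_2|$. Hence $\Lambda|Z|\ge2$ for $y\le y_0$, where $y_0$ depends only on $m$ and $\xi_0$. Inverting the rank-one perturbation and using the Cauchy--Schwarz inequality, we find
\[
|V^T(P-Q)^{-1}V|\le\sum\frac{V_i^2}{|d_i|}+\frac{\Lambda|\sum e_iV_i/d_i|^2}{|1-\Lambda Z|}\le(1+2\sqrt2)\frac{|V|^2}{\alpha}.
\]
Since $\xi\le|k|$, this proves (\ref{evan}) for $y\le y_0$.

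Fix $\mu_1>1$ such that $1+\beta\mu>0$ and $\nu^2\le(1+\varepsilon_0)/2$ for $|\mu|\le\mu_1$. On this interval
\begin{equation}
c_1\sqrt\varepsilon X\le y\le C\sqrt\varepsilon X,\qquad |\partial_\mu\ln y|\le C. \label{ysize}
\end{equation}
Outside it, $|k|\le C\xi$ and $|V|\le Ce^{-(X-mu)|s|}$. The map $\mu\mapsto\vartheta$ is one-to-one, and
\[
\frac{|d\mu|}{y}=\frac{|\omega\,d\vartheta|}{X^2}=\frac{\sqrt{\omega^2+k^2}\,|d\vartheta|}{X^2\sqrt{1+\varepsilon\cos^2\vartheta}} .
\]
For $X-mu$ bounded away from zero, (\ref{evan}) now gives
\begin{equation}
\int_{|\mu|>\mu_1,\ y>0}n\,d\mu\le C\varepsilon^{-1/2}\ln(1+\varepsilon)\,e^{-c_1X}. \label{tail}
\end{equation}
This estimate covers the Cherenkov cone and the narrow peaks at small angles seen in \cite{Arzu07}.

\section{Radiation in a wide hole}
\label{sec:wide}

Introduce the phases $\theta_m$ and $\psi_m$ by $H_m=|H_m|e^{i\theta_m}$ and $H_m'=i|H_m'|e^{i\psi_m}$. For large $x$ both squared moduli equal $(2/\pi x)[1+O(x^{-2})]$, both phases have the derivative $1+O(x^{-2})$, and $\theta_m-\psi_m=O(1/x)$. Moreover (\cite{DLMF}, \S10.18),
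\begin{equation}
\psi_m(x)=x-\frac{m\pi}2-\frac\pi4+\frac{4m^2+3}{8x}+O(x^{-3}). \label{phase}
\end{equation}
At the TE cutoffs of the ideal waveguide $\psi_m(X)$ is a multiple of $\pi$. Let
\begin{equation}
\eta=\sqrt{\frac{1-\beta^2}{\varepsilon-\beta^2}},\qquad r=\frac{1-\eta}{1+\eta},\qquad A_m=\frac{2\sqrt\pi\,u^2J_m'^2(mu)}{W_m}>0 .
\end{equation}
The number $r$ is the modulus of the Fresnel coefficient for the TE ray whose axial velocity equals that of the charge. Define also
\begin{equation}
F(r,\psi)=\sum_{l=1}^\infty\frac{r^l}{\sqrt l}\cos\Big(2l\psi-\frac\pi4\Big)=\re\left[e^{-i\pi/4}\Li_{1/2}(re^{2i\psi})\right].
\end{equation}
Our main result is that, \emph{as $X\to\infty$, uniformly in $\varepsilon_0\le\varepsilon<\infty$, the gain $G_m=N_m/N_m^{\rm vac}$ is}
\begin{equation}
G_m=1+\frac{A_m}{\sqrt X}\,F\big(r,\psi_m(X)\big)\left[1+O\Big(\frac1X\Big)\right]+O\Big(\frac{\ln X}{X}\Big). \label{main}
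\end{equation}
The $l$th term of $F$ corresponds to the $l$th return of the ray considered in \cite{Arzu07}, in the manner of closed-orbit sums \cite{Du88}. For the proof we fix a large constant $K$ and treat separately the regions $x^2\le-1$, $-1\le x^2\le KX$ and $x^2\ge KX$.

\paragraph{Evanescent waves.} For $\xi\ge1$ and $|\mu|\le\mu_1$ one has $|V|\le C/(\xi I_m(\xi))$ and $|d\mu|\le\xi d\xi/X^2$. By (\ref{evan}), (\ref{ysize}) and (\ref{tail}), the region $x^2\le-1$ contributes $O(1/X)$ to $\int n\,d\mu$.

\paragraph{Grazing waves.} Let $-1\le x^2\le KX$ and $\mu>0$, so that $\mu=1+O(1/X)$. Here $h=-m/x^2+m/[\omega(\omega+k)]$. By (\ref{comp}), at the cost of a bounded factor we may replace $h$ by $-m/x^2$ and $D$ by its value $D_*$ at $\mu=1$. The resulting matrix $P_*$ has the constant eigenvectors $(1,\pm1)/\sqrt2$, with the eigenvalues
\[
\lambda_+=\sum_j\frac{2}{x^2-j^2},\qquad \lambda_-=\lambda_++\frac{2m}{x^2},
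\]
where $j$ runs over the positive zeros of $J_m$. The corresponding components of $V$ satisfy
\begin{equation}
V_\pm^2\le-C\sqrt X\,\frac{d\lambda_\pm}{d(x^2)}. \label{foster}
\end{equation}
For $|x^2|\le1$ this follows from $V_-=O(x^{-2})$ and $V_+=O(1)$; the latter holds because the leading terms of $a_1$ and $a_2$ cancel and $a_1+a_2=O(s^{m+1})$. For $x\ge1$ we use $|J_m(x)|\ge c_1x^{-1/2}|x-j|$, with $j$ the nearest zero, which gives $|V|^2\le Cx/(x^2-j^2)^2$.

The matrix $\im(P_*-iD_*)^{-1}$ is positive, and $VV^T\le2\diag(V_+^2,V_-^2)$ in the eigenbasis. Hence (\ref{foster}) implies
\[
n\le-C\sqrt X\,\frac{d}{d(x^2)}\arg\det(P_*-iD_*).
\]
This is a monotonicity property of the type of Foster's reactance theorem \cite{Fost24}. Up to a positive factor the determinant is $(\ell_1-i)(\ell_2-i)$, where $\ell_{1,2}$ are the real eigenvalues of $D_*^{-1/2}P_*D_*^{-1/2}$. Its argument thus changes by at most $2\pi$ between successive poles of $P_*$. There are $O(\sqrt X)$ poles, and $|d\mu|\le C\,d(x^2)/X^2$. The contribution is therefore $O(1/X)$. For $\mu<0$ the argument is the same with the two eigenvectors interchanged.

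\paragraph{The remaining waves.} For $x^2\ge KX$, the omission of $h$ corresponds in (\ref{comp}) to $\|E\|=|h|y/\sqrt\varepsilon\le m|k|/x^2$. Together with (\ref{nD}) this gives
\[
n=\frac{2}{\pi x}\left[\frac{a_1^2\eta_1}{J_m^2(x)+\eta_1^2J_m'^2(x)}+\frac{a_2^2\eta_2}{J_m'^2(x)+\eta_2^2J_m^2(x)}\right]\left[1+O\Big(\frac X{x^2}\Big)\right],
\]
where $\eta_1=y/(\varepsilon x)\le CX/x$ and $\eta_2=x/y\le1$. We insert $J_m=|H_m|\cos\theta_m$ and $J_m'=-|H_m'|\sin\psi_m$, and interchange $\theta_m$ and $\psi_m$ in the terms multiplied by $\eta_i^2$. A vector $(\sin\chi,\eta_i\cos\chi)$ has length at least $\min(1,\eta_i)$, so the relative error of this step is $O(\max(1,\eta_i)/x)$. Thus, for $K$ large enough,
\begin{equation}
n=\left[a_1^2\mathcal P\big(\eta_1,\theta_m(x)+\tfrac\pi2\big)+a_2^2\mathcal P\big(\eta_2,\psi_m(x)\big)\right]\left[1+O(X/x^2)\right], \label{airy}
\end{equation}
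with the Fabry--Perot factor
\begin{equation}
\mathcal P(\eta,\psi)=\frac{\eta}{\sin^2\psi+\eta^2\cos^2\psi}=1+2\sum_{l=1}^\infty\Big(\frac{1-\eta}{1+\eta}\Big)^l\cos2l\psi . \label{poisson}
\end{equation}
The primitive $\Pi=\int_0^\psi(\mathcal P-1)d\psi$ is $\pi$-periodic and equals $\arctan(\eta^{-1}\tan\psi)-\psi$ for $|\psi|<\pi/2$. For all positive values of the first argument,
\begin{equation}
|\Pi|\le\pi/2,\qquad|\eta\partial_\eta\Pi|\le1/2,\qquad|\eta\partial_\eta\mathcal P|\le\mathcal P. \label{Pi}
\end{equation}
These bounds make the remaining steps uniform in $\varepsilon$.

Take the second term in (\ref{airy}) and one sign of $\mu$. We use the variable $\tau=\psi_m(X)-\psi_m(x)$, which runs from $0$ to $\tau_1=X-O(\sqrt X)$. Since $\tau=(X-x)[1+O(1/xX)]$, we have
\begin{equation}
a_2^2|d\mu|=w(\tau)d\tau+O(x^{-2})|d\mu|,\qquad w=\left.\frac{a_2^2\,s}{X\sqrt{1-s^2}}\right|_{s=1-\tau/X}. \label{weight}
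\end{equation}
Put $w_0=u^2J_m'^2(mu)/\sqrt{2X\tau}$. The difference $w-w_0$ is $X^{-1}\sqrt{\tau/X}$ times a smooth function of $\tau/X\in[0,1]$. Its maximum and its total variation are therefore $O(1/X)$.

At $\tau=0$ one has $\eta_2=\eta$, and by (\ref{ysize})
\[
|\partial_\tau\ln\eta_2|\le C\left[x^{-1}+(X\tau)^{-1/2}\right].
\]
Let $\mathcal P,\Pi$ be evaluated at $(\eta_2,\psi_m(X)-\tau)$, and let $\mathcal P_0,\Pi_0$ be the same functions with $\eta_2$ replaced by $\eta$. From (\ref{Pi}),
\begin{equation}
\mathcal P-1=-\frac{d\Pi}{d\tau}+O(|\partial_\tau\ln\eta_2|),\quad \mathcal P_0-1=-\frac{d\Pi_0}{d\tau},\quad|\Pi-\Pi_0|\le C\sqrt{\frac\tau X}. \label{parts}
\end{equation}
In particular, the integrals of $\mathcal P$ and $\mathcal P_0$ over unit intervals of $\tau$ are bounded. We claim that
\begin{equation}
\int_0^{\tau_1}w(\mathcal P-1)d\tau=\int_0^\infty w_0(\mathcal P_0-1)d\tau+O\Big(\frac{\ln X}X\Big). \label{model}
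\end{equation}
For $\tau\le1$ we have $|\mathcal P-\mathcal P_0|\le C\sqrt{\tau/X}\,\mathcal P_0$, so the two integrals over this range differ by $O(1/X)$. On $[1,\tau_1]$ we integrate by parts with the help of (\ref{parts}). The boundary terms differ by $O(1/X)$, and the rest of the difference is bounded by
\[
C\int_1^{\tau_1}\left[|w'-w_0'|+|w_0'|\sqrt{\tau/X}+w\,|\partial_\tau\ln\eta_2|\right]d\tau=O\Big(\frac{\ln X}X\Big).
\]
Here we used $w\le C(x/X)(X\tau)^{-1/2}$. Finally, integration by parts shows that the range $\tau>\tau_1$ contributes $O(w_0(\tau_1))=O(1/X)$. This proves (\ref{model}).

The series (\ref{poisson}) may be integrated termwise, since $r<1$ and the partial Fresnel integrals are bounded. This gives
\begin{equation}
\int_0^\infty w_0(\mathcal P_0-1)d\tau=u^2J_m'^2(mu)\sqrt{\pi/X}\,F\big(r,\psi_m(X)\big). \label{fres}
\end{equation}
It remains to integrate the errors in (\ref{airy}) and (\ref{weight}), which are at most $C(X/x^2)\mathcal P|d\mu|$. Summation over unit intervals with $\tau\ge1$ gives at most $CX^{-1}\int d\mu/(1-\mu^2)=O(X^{-1}\ln X)$. The range $\tau\le1$ gives at most $CX^{-1}\int_0^1w_0\mathcal P_0d\tau$. This is $O(X^{-3/2}(|F|+1))$, because the part $\tau>1$ of (\ref{fres}) is $O(X^{-1/2})$.

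The first term in (\ref{airy}) is treated in the same way, with $\theta_m+\pi/2$ and $\eta_1$ in place of $\psi_m$ and $\eta_2$. Its weight and its errors contain the factor $\mu^2$. Hence $w_0=0$ and the errors from $\tau\le1$ are negligible, so this term differs from $\int w\,d\tau$ by $O(X^{-1}\ln X)$. The integrals $\int w\,d\tau$ for the two terms and the two signs of $\mu$ add up to $W_m+O(1/X)$. Adding twice (\ref{fres}) and dividing by $W_m$ completes the proof of (\ref{main}).

\paragraph{Location and height of the peaks.} By a theorem of Lewis \cite{Lewi83}, $\Li_p$ maps the unit disk one-to-one onto a convex domain for every $p\ge0$. The images of the circles $|z|=r$ are then strictly convex, so $F$ has exactly one maximum $\psi_*(r)$ per period. At this point $\arg[z\Li_{1/2}'(z)]=\pi/4$, where $z=re^{2i\psi}$. Now
\[
\Li_{1/2}'(z)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-p}\,dp}{\sqrt p\,(1-ze^{-p})^2},
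\]
so the imaginary parts of $\Li_{1/2}'$ and of $z\Li_{1/2}'$ both have the sign of $\im z$. It follows that
\begin{equation}
0<\psi_*(r)<\pi/8,\qquad\psi_*\to\pi/8\quad\text{for}\quad r\to0.
\end{equation}
The expansion of the polylogarithm at $z=1$ (\cite{DLMF}, \S25.12) gives, for $|\psi|\le\pi/2$,
\begin{equation}
F=\sqrt{\pi/2}\,\re(\psi+i\eta)^{-1/2}+\zeta_R(1/2)/\sqrt2+O(|\psi|+\eta), \label{Fexp}
\end{equation}
where $\zeta_R$ is the Riemann zeta function, $\zeta_R(1/2)\approx-1.46$. With $\psi=\eta\cot\chi$ one has $\re(\psi+i\eta)^{-1/2}=\sqrt{\sin\chi/\eta}\,\cos(\chi/2)$, which is largest at $\chi=\pi/3$. Hence for $\varepsilon\to\infty$
\begin{equation}
\psi_*\sim\eta/\sqrt3,\qquad\max F=\tfrac14\,3^{3/4}\sqrt{\pi/\eta}+O(1).
\end{equation}

For fixed $\varepsilon$ and $X\to\infty$, the highest point of each peak thus lies above the cutoff by $\psi_*+o(1)$ in the variable $X$, the spacing of the peaks being $\pi$. The resonant radii do depend on $\varepsilon$, but only within one eighth of the spacing, which explains the observation of \cite{Arzu07}. Since $F$ is a nonconstant harmonic function of $z$ vanishing at the origin, $\max F$ is positive and strictly increasing in $\varepsilon$. Amplification therefore occurs in sufficiently wide holes for every $\varepsilon>1$. The peak gain is large precisely when $\varepsilon\gg X^2$.

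\section{Transition to the cylindrical waveguide}
\label{sec:guide}

Now let $X$ lie in a fixed compact subinterval of $(mu,\infty)$, on which the constants may depend, and let $\zeta=\varepsilon^{-1/2}\to0$. Denote by $j$ and $j'$ the positive zeros of $J_m$ and $J_m'$. We show that, \emph{uniformly in $X$, the cutoffs included,}
\begin{align}
\frac{\hbar cN_m}{8\pi mq^2}={}&\sum_{j<X}\frac{J_m^2(muj/X)}{j^2J_m'^2(j)}\sqrt{1-\frac{j^2}{X^2}}\notag\\
&+\sum_{j'<X+1}\frac{u^2j'^2J_m'^2(muj'/X)}{X(j'^2-m^2)J_m^2(j')}\re\frac1{\sqrt{X^2-(j'-i\Delta)^2}}+O(\varepsilon^{-1/4}), \label{guide}
\end{align}
where the principal root is taken and
\begin{equation}
\Delta=\frac{j'^2+m^2\gamma^2\beta^2}{\gamma\sqrt\varepsilon\,(j'^2-m^2)}. \label{Delta}
\end{equation}
For $\Delta=0$ the sums are those of the ideal waveguide \cite{Kota07}. For $\beta=0$ the displacement $-i\Delta$ of the cutoff agrees with \cite{Elli10}.

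By (\ref{tail}) it suffices to consider $|\mu|\le\mu_1$. Outside fixed neighborhoods of the points $x=j,j'$, inequality (\ref{bound}) gives $n=O(\zeta)$. This is true also near $x=0$, where $f=m/x^2+O(1)$ and $V=O(x^{-2})$, while $V_1+\nu V_2$ and $V_2+\nu V_1$ are bounded.

Near $x=j,j'$ we apply (\ref{comp}) with $D=\diag(1/\zeta,\zeta)/\omega$. This gives $n=(2/\pi)\im\Psi\,[1+O(\zeta)]$, with
\[
\Psi=\frac{V_2^2+\zeta^2V_1^2+i\zeta\omega(f|V|^2-2hV_1V_2)}{(1+\zeta^2)f+i\zeta\omega(f^2-h^2-\omega^{-2})}.
\]
Near $x=j'$ the numerator and denominator are analytic in $(\mu,X,\zeta)$. Near $x=j$ we subtract the real function $|V|^2/f$ and use instead
\[
\Psi-\frac{|V|^2}f=-\frac{\tilde a_1^2+\zeta^2\tilde a_2^2+i\zeta\omega\left[2h\tilde a_1\tilde a_2-|\tilde a|^2(h^2+\omega^{-2})/f\right]}{(1+\zeta^2)/f+i\zeta\omega\left[1-(h^2+\omega^{-2})/f^2\right]},\qquad\tilde a_i=\frac{a_i}{J_m'(x)},
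\]
which has the same property. At $\zeta=0$ both fractions are real and even in $\mu$. Their singular part is $\kappa_0/(\mu^2-\sigma_0)$, where $\sigma_0=1-x_0^2/X^2$ and
\[
\kappa_0=\frac{2a_1^2}{X^2J_m'^2(j)}\quad(x_0=j),\qquad\kappa_0=\frac{2j'^2a_2^2}{X^2(j'^2-m^2)J_m^2(j')}\quad(x_0=j'),
\]
with $a_i^2$ taken at $x=x_0$.

By compactness we may work with $X$ close to a fixed value. If this value exceeds $x_0$, there are two simple poles near $\pm\sqrt{\sigma_0}$, which leave the real axis for $\zeta>0$. Their residues and the regular part change by $O(\zeta)$. Since $\im\Psi\ge0$, the two poles contribute $2\kappa_0/\sqrt{\sigma_0}+O(\zeta)$ to $\int n\,d\mu$.

If the fixed value equals $x_0$, the Weierstrass preparation and division theorems bring the fraction to the form
\begin{equation}
\frac{\kappa+\kappa_1(\mu-\mu_0)}{(\mu-\mu_0)^2-\sigma}+\text{an analytic function}, \label{weier}
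\end{equation}
with coefficients analytic in $(X,\zeta)$. At $\zeta=0$ one has $\kappa=\kappa_0$, $\sigma=\sigma_0$, $\kappa_1=\mu_0=0$, and the analytic part is real. To first order in $x-x_0$ and $\zeta$ the denominator is proportional to $x-x_0+i\Delta$. For $x_0=j'$ the values $df/dx=-(j'^2-m^2)/j'^3$, $\omega=\gamma j'$ and $h=-m\beta/j'^2$ give (\ref{Delta}). For $x_0=j$ one finds $\Delta=\gamma\zeta$. Consequently
\[
\sigma=\tilde\sigma+O(\zeta|X-x_0|+\zeta^2)=\tilde\sigma\,[1+O(\zeta)],\qquad\tilde\sigma=1-(x_0-i\Delta)^2/X^2 .
\]
Thus $\im\sigma\ge c_1\zeta$. As $|\sigma|$ is small and $\mu_0=O(\zeta)$, the poles $\mu_0\pm\sqrt\sigma$ lie on opposite sides of the real axis.

The integral of the term with $\kappa$ in (\ref{weier}) over the whole axis is $i\pi\kappa/\sqrt\sigma$. Its part outside a fixed interval, the term with $\kappa_1$ and the analytic part change the imaginary part by $O(\zeta)$. The contribution to $\int n\,d\mu$ is therefore
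\[
2\kappa_0\re\tilde\sigma^{-1/2}+O(\zeta^{1/2}).
\]
For $x_0=j$ the coefficient $\kappa_0$ contains the factor $\sigma_0$, and $\sigma_0\re\tilde\sigma^{-1/2}=\re\sqrt{\sigma_0}+O(\zeta^{1/2})$. Away from its cutoff, each term of the second sum in (\ref{guide}) differs by $O(\zeta)$ from its value at $\Delta=0$. Adding the contributions we obtain (\ref{guide}).

The maximization is the same as after (\ref{Fexp}). The peak near the cutoff $j'$ lies at $X=j'+\Delta[1/\sqrt3+o(1)]$, and its height is
\begin{equation}
\frac{\hbar c}{q^2}N_m^{\max}=\frac{2\pi\,3^{3/4}mu^2J_m'^2(mu)}{J_m^2(j')}\sqrt{\frac{\gamma j'}{(j'^2-m^2)(j'^2+m^2\gamma^2\beta^2)}}\;\varepsilon^{1/4}+O(1). \label{height}
\end{equation}

\section{Simultaneous amplification of harmonics}
\label{sec:harm}

According to (\ref{height}), the gain on a single harmonic can be made arbitrarily large. The uniformity of (\ref{main}) allows us to decide whether this is possible for two harmonics $m<m'$ at once in a wide hole. Put $R=u\rho_1/\rho_0$ and define the best common gain
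\begin{equation}
\Gamma=\limsup_{R\to\infty}\ \sup_{\varepsilon\ge\varepsilon_0}\ \min(G_m,G_{m'}).
\end{equation}
Let
\[
d=\gcd(m,m'),\qquad B_m=A_m\sqrt{\frac{\pi}{2m}},\qquad L=\frac{3(m'^2-m^2)}{8mm'} .
\]
\emph{If $4d$ does not divide $m'-m$, then $\Gamma=1$. If it does, then}
\begin{equation}
1+\sqrt{\frac{m'B_m^2}{L}}\ \le\ \Gamma\ \le\ 1+\sqrt{\frac{m'B_m^2+mB_{m'}^2}{L}}. \label{common}
\end{equation}

To prove this, let $\delta_m\in[-\pi/2,\pi/2)$ be the value of $\psi_m(mR)$ modulo $\pi$. From (\ref{main}) and (\ref{Fexp}), uniformly in $\varepsilon$,
\begin{equation}
G_m=\left[1+B_m\re(R\delta_m+iR\eta)^{-1/2}\right]\left[1+O(R^{-1/2})\right], \label{Gs}
\end{equation}
and similarly for $m'$. From (\ref{phase}),
\begin{equation}
m'\delta_m-m\delta_{m'}\equiv-\frac{\pi}{4}(m'-m)+\frac LR+O(R^{-3})\pmod{\pi d}. \label{cong}
\end{equation}
If $4d$ does not divide $m'-m$, then $\max(|\delta_m|,|\delta_{m'}|)$ stays away from zero for large $R$, and (\ref{Gs}) gives $\Gamma=1$.

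Let $4d$ divide $m'-m$, and suppose that both gains exceed $1+g_0$, with $g_0>0$, along a sequence $R\to\infty$. By (\ref{Gs}), $R|\delta_m|\le B_m^2/g_0^2+o(1)$, and similarly for $m'$. Both detunings tend to zero, so (\ref{cong}) becomes $R(m'\delta_m-m\delta_{m'})\to L$. Hence $Lg_0^2\le m'B_m^2+mB_{m'}^2$, which is the upper bound.

For the lower bound choose $R$ with $\psi_{m'}(m'R)=\pi l$, where $ml\equiv(m'-m)/4\pmod{m'}$. Such integers $l$ exist and are arbitrarily large, because $d$ divides $(m'-m)/4$. Then $\delta_{m'}=0$, and $R\delta_m\to L/m'$ by (\ref{phase}). Taking $\varepsilon$ so large that $R\eta\to0$, we find from (\ref{Gs}) that $G_{m'}\to\infty$ and $G_m\to1+B_m\sqrt{m'/L}$. This proves (\ref{common}).

The divisibility condition contains the pairs $m'=m(4l+1)$ of \cite{Arzu07}, and also further pairs such as $(3,7)$ and $(5,9)$. For an ultrarelativistic charge $u\to1$ and $W_m\to2J_{2m}'(2m)/m$ \cite{LL}. With tabulated Bessel functions, (\ref{common}) then gives $2.7<\Gamma<3$ for the pair $(1,5)$.

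Finally, we can determine when the rule $4l+1$ applies. Let $R\gg1$ and tune the first harmonic to its peak, $\delta_1=O(\eta)$. By (\ref{cong}),
\[
\delta_{m'}\equiv m'\delta_1+\frac\pi4(m'-1)-\frac{3(m'^2-1)}{8m'R}+O(R^{-3})\pmod\pi .
\]
For $1\ll\varepsilon\ll R^2$ the term in $1/R$ is small compared with the width $\eta$. Then $F$ is of order $\eta^{-1/2}$ for $m'=4l+1$ and is bounded for the other harmonics, in agreement with \cite{Arzu07}. For $\varepsilon\gg R^3$ the same term places each harmonic $m'=4l+1>1$ many widths below its cutoff. The first term of (\ref{Fexp}) is then $O(\eta R^{3/2})\to0$, and (\ref{main}) gives
\begin{equation}
G_{m'}=1+\frac{A_{m'}}{\sqrt{2m'R}}\left[\zeta_R(1/2)+o(1)\right]<1 .
\end{equation}
For a sufficiently good reflector these harmonics are thus weaker than in empty space.

\end{document}
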